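\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Plax}{Plax}
\DeclareMathOperator{\Styl}{Styl}
\newcommand{\Z}{\mathbb Z}
\newcommand{\plax}{\equiv_{plax}}

\title{The finite quotients of the plactic monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{plactic monoid, stylic monoid, tableaux, presentations, Greene invariants, $J$-trivial, regular languages}

\begin{abstract}
Words on an ordered alphabet $A$ with $n\geq 2$ letters act, by column insertion, on the tableaux with at most $k$ columns. This gives a finite monoid $\Styl_k(A)$, which for $k=1$ is the stylic monoid. Abram and Reutenauer presented the latter by the plactic relations and $a^2=a$. We extend their theorem to arbitrary power relations. Two words with the same action on $(n-1)k$ columns are equal modulo the plactic relations and $a^{k+1}=a^k$, and no number smaller than $(n-1)(k-1)+1$ has this property. For the relations $a^{k+p}=a^k$, one needs in addition only the number of occurrences of each letter modulo $p$. Hence every finite quotient of the plactic monoid is a quotient of a submonoid of the product of some $\Styl_K(A)$ by a finite abelian group, and it is $J$-trivial as soon as it is aperiodic. We deduce a description of all regular languages which are closed under the plactic relations. On three letters, we obtain the exact number of columns and the cardinalities for every $k$.
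\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A=\{1<2<\cdots<n\}$, with $n\geq 2$. Schensted's algorithm \cite{S} associates a tableau $P(w)$ with each word $w\in A^*$. Identifying the words which have the same tableau, one obtains the {\it plactic monoid} $\Plax(A)$ of Lascoux and Sch\"utzenberger \cite{LS}, whose defining relations were found by Knuth \cite{K}. This article is about its finite quotients.

One such quotient is the {\it stylic monoid} $\Styl(A)$ of Abram and Reutenauer, defined by the action of words on columns. Their main theorem \cite[Theorem 8.1]{AR} says that its cardinality is the Bell number $B_{n+1}$, and that it is presented by the plactic relations together with $a^2=a$, $a\in A$. Its identities \cite{AiR,V}, its algebra \cite{ARS} and its map onto the Catalan monoid \cite{St} have been studied since.

The presentation theorem was extended by Abram, Hivert, Mitchell, Novelli and Tsalakou \cite{AHMNT} to the relations $a^{1+p_a}=a$. They show that an element of this quotient is determined by its stylic class and by the number of occurrences of each letter $a$ modulo $p_a$. As far as we know, this is the most general result of its kind. In an arbitrary finite quotient, however, the generators satisfy relations $a^{k_a+p_a}=a^{k_a}$ whose index $k_a$ need not be $1$. The method of \cite{AR}, which inflates every letter of a word to a high power, is then not available.

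There are two natural analogues of the stylic monoid for an index $k$. One is the monoid $\Styl_k(A)$ given by the action of words on tableaux with at most $k$ columns. The other is the quotient $M_k(A)$ of $\Plax(A)$ by the relations $a^{k+1}=a^k$. The theorem of Abram and Reutenauer says that they coincide for $k=1$.

The first main result compares them for all $k$: there are surjective homomorphisms, fixing the letters,
$$
\Styl_{(n-1)k}(A)\longrightarrow M_k(A)\longrightarrow \Styl_k(A).
$$
We prove this with an arbitrary index and an arbitrary period for each letter (Theorem \ref{main}). The main tool is a cancellation property: if two tableaux have the same action on $k$ columns, then after removal of their first columns they have the same action on $k-1$ columns (Theorem \ref{tail}).

The second main result is that the factor $n-1$ is necessary. Let $K(n,k)$ be the least $K$ such that $M_k(A)$ is a quotient of $\Styl_K(A)$ in this way. For $n\geq 3$ we show that
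$$
(n-1)(k-1)+1\leq K(n,k)\leq (n-1)k-1
$$
(Theorem \ref{bounds}). Thus $K(n,k)$ is known up to an error at most $n-3$, independent of $k$. In particular $M_k(A)=\Styl_k(A)$ only if $k=1$ or $n=2$, so that the literal analogue of the theorem of \cite{AR} is false.

The third main result describes all the finite quotients of the plactic monoid, and all the regular languages closed under the plactic relations (Theorems \ref{quotients} and \ref{languages}).

We also show that the cardinalities of $\Styl_k(A)$ and $M_k(A)$ have order $k^{n(n+1)/2}$ for fixed $n$, and we compute them for $n=3$ (Theorems \ref{growth} and \ref{three}). Two questions remain open for $n\geq 4$ and $k\geq 2$. We have no exact formula for these cardinalities. We expect that $K(n,k)$ is always equal to the lower bound above, but we prove it only for $n\leq 3$ and for $k=1$.

{\bf Notation.} We write $|w|_a$ for the number of occurrences of the letter $a$ in $w$. For an interval $I$ of $A$, the word $w_I$ is obtained from $w$ by erasing the letters outside $I$; the notations $w_{>a}$, $w_{\geq a}$, $w_{<a}$ are similar. A tableau is identified with its plactic class, or with any word in this class. We write $x\wedge k$ for $\min(x,k)$, and for a partition $\lambda$ we let $\lambda\wedge k=(\lambda_1\wedge k,\lambda_2\wedge k,\ldots)$.

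\section{Tableaux and the plactic monoid}\label{recall}

We recall some classical facts, for which see \cite{LLT} and \cite{Fu}. Tableaux are semi-standard, and their first row is the bottom one. We write $\plax$ for the plactic congruence, and $\lambda(w)=(\lambda_1(w),\lambda_2(w),\ldots)$ for the shape of $P(w)$.

A tableau is in the plactic class of its {\it row-word}, which is the product of its rows from top to bottom. It is also in the class of the product of its columns from left to right, each being read as a strictly decreasing word. The tableau $P(wx)$ is obtained by row insertion of the letter $x$ into $P(w)$, and $P(xw)$ by column insertion. If the letters of a strictly decreasing word are row-inserted one after the other, the new boxes lie in higher and higher rows.

If $u\plax v$, then $u_I\plax v_I$ for each interval $I$. Moreover $P(w_{[1,c]})$ is formed by the entries $\leq c$ of $P(w)$.

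By Greene's theorem \cite{G}, $\lambda_1(w)+\cdots+\lambda_j(w)$ is the largest size of a union of $j$ weakly increasing subsequences of $w$. Likewise, the number of boxes in the first $j$ columns of $P(w)$ is the largest size of a union of $j$ strictly decreasing subsequences. In particular, if $\lambda_3(w)=0$, then $\lambda_2(w)$ is the largest number of disjoint strictly decreasing subsequences of length $2$; we call these subsequences {\it pairs}.

Let $\theta$ be the anti-automorphism of $A^*$ which sends each letter $a$ to $n+1-a$. It preserves the plactic relations, and $\lambda(\theta(w))=\lambda(w)$ by Greene's theorem.

\section{An action on $k$ columns}

For $k\geq 0$, let $P_k(w)$ be the tableau formed by the first $k$ columns of $P(w)$. Column insertion proceeds from left to right, so that $P_k(xw)$ depends only on $x$ and $P_k(w)$. Therefore
$$
w\cdot T=P_k(wT)
$$
defines a left action of $A^*$ on the finite set of tableaux with at most $k$ columns. We write $u\equiv_k v$ if $u$ and $v$ have the same action, and we let $\Styl_k(A)=A^*/{\equiv_k}$. This is a finite quotient of $\Plax(A)$, and $\Styl_1(A)=\Styl(A)$.

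\begin{theorem}\label{invariants}
The following conditions are equivalent:

(i) $u\equiv_k v$;

(ii) $P_k(u_{\geq b})=P_k(v_{\geq b})$ for each letter $b$;

(iii) $\lambda(u_I)\wedge k=\lambda(v_I)\wedge k$ for each interval $I$ of $A$.
\end{theorem}

For $k=1$, this amounts to the faithfulness of the tropical representation of Aird and Ribeiro \cite{AiR}. Johnson and Malheiro \cite{JM} prove an analogous statement for the action on rows, with a padding argument similar to the one below.

\begin{proof}
The tableau $P_k(w_{\geq b})$ determines, and is determined by, the shapes $\lambda(w_{[b,c]})\wedge k$ for $c\geq b$. So (ii) and (iii) define the same equivalence relation. By (ii), it is compatible with left multiplication. By (iii), it is invariant under $\theta$, hence also compatible with right multiplication. Thus (ii) implies $P_k(uT)=P_k(vT)$ for each $T$, which is (i).

Conversely, let $E$ be the tableau with $k$ columns, all equal to $\{1,\ldots,b-1\}$. Consider a tableau obtained by putting a tableau $S$, with letters $\geq b$, on top of $E$. A letter $x<b$ fixes it, since $x$ bumps an $x$ from each column. A letter $x\geq b$ acts on $S$ and leaves $E$ unchanged. Hence $w\cdot E$ is $P_k(w_{\geq b})$ on top of $E$, and (i) implies (ii).
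\end{proof}

It follows from (iii) that $u\equiv_kv$ implies $u\equiv_jv$ for $j\leq k$, that it implies $u_I\equiv_k v_I$ for each interval $I$, and that it implies $|u|_a\wedge k=|v|_a\wedge k$. Moreover, the relation $\equiv_k$ between words on an interval $I$ is the same whether the alphabet is taken to be $I$ or $A$.

\begin{corollary}\label{J}
(i) One has $a^i\equiv_ka^j$ if and only if $i\wedge k=j\wedge k$. In particular, $\Styl_k(A)$ is a quotient of $M_k(A)$.

(ii) The monoid $\Styl_k(A)$ is $J$-trivial.
\end{corollary}

\begin{proof}
Part (i) is clear from Theorem \ref{invariants}. For (ii), let $f_{j,I}(w)$ be the largest size of a union of $j$ strictly decreasing subsequences of $w_I$. By the theorem and by Greene's theorem, the numbers $f_{j,I}(w)$, $j\leq k$, are complete invariants of $\equiv_k$. Since $f_{j,I}(xwy)\geq f_{j,I}(w)$, two elements which generate the same two-sided ideal have the same invariants.
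\end{proof}

\section{Removing the first column}

\begin{theorem}\label{tail}
Let $k\geq 1$ and let $T,T'$ be tableaux with $T\equiv_kT'$. Let $V,V'$ be obtained from them by removing the first column. Then $V\equiv_{k-1}V'$.
\end{theorem}

The proof uses a backward local rule, of the kind found in Fomin's growth diagrams \cite{Fo,Kr}. The point is that this rule may still be applied when the shapes are truncated, at the cost of one column.

\begin{lemma}\label{local}
Let $w$ be a word and $\gamma$ a strictly decreasing word, both with letters $\leq z$. Let
$$
\alpha=\lambda(w_{<z}),\quad \beta=\lambda(w),\quad \mu=\lambda((w\gamma)_{<z}),\quad \nu=\lambda(w\gamma).
$$

(i) For each $i\geq1$, the number $e_i=\sum_{j>i}\big((\nu_j-\mu_j)-(\beta_j-\alpha_j)\big)$ is $0$ or $1$, and
$$
\alpha_i=\min(\beta_i,\mu_i-e_i).
$$

(ii) For $k\geq 1$, the partition $\alpha\wedge(k-1)$ is determined by $\beta\wedge(k-1)$, $\mu\wedge k$ and $\nu\wedge k$.
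\end{lemma}

\begin{proof}
(i) Row-insert the letters of $\gamma$ into $P(w)$. If $\gamma$ begins with $z$, this letter is appended to the first row. When a letter $<z$ is inserted, the subtableau of entries $<z$ evolves as if the $z$'s were absent, and gets a new box, say in row $i$. If row $i$ contains a $z$ at that moment, then one $z$ moves to row $i+1$. Otherwise no $z$ moves. Since $\gamma$ is strictly decreasing, each row gets at most one of these new boxes. Thus $\mu_i-\alpha_i$ is $0$ or $1$, and at most one $z$ leaves row $i$.

The number $e_i$ is the increase of the number of $z$'s above row $i$, that is, the number of $z$'s which leave row $i$. We always have $\alpha_i\leq\beta_i$. If $\mu_i=\alpha_i$, then $e_i=0$. If $\mu_i=\alpha_i+1$ and $e_i=1$, then $\mu_i-e_i=\alpha_i$. If $\mu_i=\alpha_i+1$ and $e_i=0$, then row $i$ of $P(w)$ contains no $z$, so that $\beta_i=\alpha_i$. The formula holds in the three cases.

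(ii) If $\mu_i\geq k$, then $\alpha_i\geq k-1$. We determine the $\alpha_i$ with $\mu_i\leq k-1$ by descending induction on $i$, starting from the rows where $\mu_i=\alpha_i=0$. Since $\nu/\mu$ is a horizontal strip, we have for $j>i$
$$
\beta_j\leq\nu_j\leq\mu_i\leq k-1 \quad\text{and}\quad \mu_j\leq k-1.
$$
So $\beta_j,\nu_j,\mu_j$ are known, and $\alpha_j$ is known by induction. Hence $e_i$ is known. Finally $\mu_i-e_i\leq k-1$, so that $\alpha_i=\min(\beta_i\wedge(k-1),\mu_i-e_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
Write $T=\gamma V$, where $\gamma$ is the first column. We show by induction on $b$ that $\lambda(V_{[b,c]})\wedge(k-1)$ is determined by the shapes $\lambda(T_I)\wedge k$. This is enough, by Theorem \ref{invariants}.

For $b=1$, the tableau $V_{[1,c]}$ is $T_{[1,c]}$ without its first column, and the claim is clear. Now let $b<c$. We have $\theta(T_{[b,c]})=\theta(V_{[b,c]})\,\theta(\gamma_{[b,c]})$. The last factor is strictly decreasing, and all the letters are $\leq z=\theta(b)$. Since $\theta$ preserves shapes, Lemma \ref{local} (ii) shows that $\lambda(V_{[b+1,c]})\wedge(k-1)$ is determined by
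$$
\lambda(V_{[b,c]})\wedge(k-1),\quad \lambda(T_{[b+1,c]})\wedge k,\quad \lambda(T_{[b,c]})\wedge k. \qedhere
$$
\end{proof}

\section{Power relations}\label{power}

Fix positive integers $k_a,p_a$ for each $a\in A$. Let $\approx$ be the congruence of $A^*$ generated by the plactic relations and the relations
$$
a^{k_a+p_a}=a^{k_a},\qquad a\in A.
$$

\begin{theorem}\label{main}
Let $K=k_1+\cdots+k_{n-2}+\max(k_{n-1},k_n)$. If $u\equiv_Kv$, and if $|u|_a\equiv|v|_a \pmod{p_a}$ for each letter $a$, then $u\approx v$.

In particular, $M_k(A)$ is a quotient of $\Styl_{(n-1)k}(A)$.
\end{theorem}

We need three lemmas.

\begin{lemma}\label{gather}
Let $w$ be a word and $m=|w|_a$.

(i) Suppose that all the letters of $w$ are $\geq a$. Write the row-word of $P(w)$ as $sa^mt$, where $a^mt$ is the first row. Then $a^jw\plax sa^{m+j}t$ for each $j\geq0$.

(ii) Suppose that all the letters of $w$ are $\leq a$. Then there are words $s,t$ such that $wa^j\plax sa^{m+j}t$ for each $j\geq 0$.
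\end{lemma}

\begin{proof}
In (i), the column insertion of $a$ shifts the first row one step to the right, puts $a$ at its beginning, and does not change the other rows. Part (ii) follows by applying $\theta$.
\end{proof}

\begin{lemma}\label{delete}
Let $T$ be a tableau with letters $\geq a$, and suppose that $m=|T|_a\geq k_a$. Write $T=CV$, where $C$ is formed by the first $k_a$ columns and $V$ by the others. Let $r\geq0$ with $r\equiv m-k_a\pmod{p_a}$. Then
$$
T\approx a^r\,C\,V_{>a}.
$$
\end{lemma}

\begin{proof}
Write $k=k_a$. The row-word of $T$ is $Ua^mt$, where $U$ is the tableau formed by the rows above the first one. The letters of $U$ and $t$ are $>a$. Let $U=U_1U_2$, where $U_1$ is formed by the first $k$ columns of $U$. Then $C=U_1a^k$ and $V=U_2a^{m-k}t$, so that $V_{>a}=U_2t$.

When $a^k$ is row-inserted into $U$, the $j$-th $a$ takes the bottom place in the $j$-th column and pushes this column one step up. The result has the columns of $C$, followed by those of $U_2$. Thus $Ua^k\plax CU_2$, and
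$$
CV_{>a}\plax Ua^kt.
$$
Choose $N\geq m$ with $N\equiv k\pmod{p_a}$. By Lemma \ref{gather} (i), we have $Ua^Nt\plax a^{N-m}T$. Using that lemma once more, we obtain
$$
a^rCV_{>a}\approx a^rUa^Nt\plax a^{r+N-m}T\plax Ua^{r+N}t.
$$
The last word is $\approx Ua^mt$, since $r+N$ and $m$ are both $\geq k$ and are congruent modulo $p_a$.
\end{proof}

\begin{lemma}\label{step}
Let $L\geq k_1$, and suppose that $u\equiv_Lv$ and $|u|_1\equiv|v|_1\pmod{p_1}$. Then there are a word $x$, and words $u',v'$ on $[2,n]$, such that
$$
u\approx xu',\qquad v\approx xv',\qquad u'\equiv_{L-k_1}v',
$$
and such that $|xu'|_a=|u|_a$ and $|xv'|_a=|v|_a$ for each $a\geq 2$.
\end{lemma}

\begin{proof}
Since $L\geq k_1$, we have $|u|_1\wedge k_1=|v|_1\wedge k_1$; call this number $j$. The tableaux $P(u)$ and $P(v)$ have the same first $j$ columns, which form a tableau $C$. Write $P(u)=CV$ and $P(v)=CV'$, where $V,V'$ are formed by the remaining columns. Theorem \ref{tail}, applied $j$ times, gives $V\equiv_{L-j}V'$. Let $u'=V_{>1}$ and $v'=V'_{>1}$. Then $u'\equiv_{L-k_1}v'$.

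If $j<k_1$, then $V$ and $V'$ do not contain the letter $1$, and we take $x=C$. If $j=k_1$, then Lemma \ref{delete} applies to both tableaux with the same $r$, and we take $x=1^rC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $n$. Apply Lemma \ref{step} with $L=K$, and note that $|u'|_a\equiv|v'|_a\pmod{p_a}$ for each $a\geq 2$. If $n\geq 3$, then $u'\approx v'$ by the theorem for the alphabet $[2,n]$, and therefore $u\approx v$.

Suppose that $n=2$. Then $u'=2^m$ and $v'=2^{m'}$, where we may assume that $m\leq m'$; moreover $p_2$ divides $m'-m$. Recall that $K\geq k_2$. If $|u|_2<k_2$, then $|u|_2=|v|_2$, so that $m=m'$. Otherwise $w=x2^m$ contains at least $k_2$ letters $2$, and Lemma \ref{gather} (ii) gives $w2^{m'-m}\approx w$. In both cases $u\approx v$.
\end{proof}

\begin{remark}\label{one}
\rm If all the $k_a$ are equal to $1$, one may take $K=1$. This is the presentation theorem of \cite{AR} and its extension in \cite{AHMNT}. It may be recovered from Lemma \ref{delete}, as follows.

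Suppose that $u$ contains the letter $1$, and write $P(u)=\gamma V$, where $\gamma=\delta1$ is the first column. For a letter $a$ of $\gamma$, the word $\gamma a^j$ has the same tableau as the word $\gamma$ with $a$ replaced by $a^{j+1}$. Hence $\gamma a^{p}\approx\gamma$, where $p=p_1\cdots p_n$. The row-word of $\delta^p$ is a product of such powers $a^p$, so that $\gamma\delta^p\approx\gamma$. Lemma \ref{delete} now gives
$$
u\approx 1^r\gamma V_{>1}\approx 1^r\gamma\delta^{p-1}\,\delta V_{>1}\plax 1^r\gamma\delta^{p-1}\,u_{>1}.
$$
The prefix depends only on $\gamma$ and on $|u|_1$ modulo $p_1$, and one concludes by induction on the alphabet.
\end{remark}

\section{Cardinalities}

In this section and the next one, all the $k_a$ are equal to $k\geq 1$ and all the $p_a$ are equal to $1$. Thus $A^*/{\approx}=M_k(A)$. The congruence $\approx$ is invariant under $\theta$, and it implies $\equiv_k$.

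\begin{theorem}\label{growth}
Let $N=n(n+1)/2$. Then
$$
\binom{k+N}{N}\leq|\Styl_k(A)|\leq|M_k(A)|\leq(k+1)^N.
$$
\end{theorem}

\begin{proof}
Distinct tableaux with at most $k$ columns act differently on the empty tableau. They correspond to the Gelfand--Tsetlin patterns with entries in $\{0,\ldots,k\}$, which are the order-preserving maps from a poset with $N$ elements into this chain. Choosing a linear extension of the poset gives the first inequality. The second one is Corollary \ref{J}.

For the third one, take a shortest word in a class of $\approx$. No row of its tableau contains a letter more than $k$ times, and the letter $a$ occurs only in the first $a$ rows.
\end{proof}

In the rest of this section $n=3$. For a word $w$, let $c_a=|w|_a$ and
$$
r=\lambda_3(w),\quad s=\lambda_2(w),\quad g=\lambda_2(w_{[1,2]}),\quad h=\lambda_2(w_{[2,3]}),\quad d=c_2-s.
$$
Write $d^+=\max(d,0)$ and $d^-=\max(-d,0)$. The row-word of $P(w)$ has the form $3^r\,2^g3^y\,1^{c_1}2^x3^z$, and one finds $h=r+\min(x,y)$ and $d=x-y$. Therefore
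\begin{equation}\label{c2s}
c_2=g+h-r+d^+,\qquad s=g+h-r+d^-.
\end{equation}
It also follows that tableaux are in bijection with the sequences of integers $(r,g,h,d,c_1,c_3)$ such that
$$
0\leq r\leq\min(g,h),\qquad c_1\geq g+d^-,\qquad c_3\geq h+d^-.
$$
The map $\theta$ preserves $r$ and $d$, exchanges $g$ with $h$, and exchanges $c_1$ with $c_3$. Let
$$
e=\max(0,k-g-h+r),\qquad f=\max(0,k-\max(g,h)).
$$
Then $e\leq f$, and both numbers depend only on $r\wedge k$, $g\wedge k$ and $h\wedge k$. We write $[d]_m$ for the integer of $[-m,m]$ which is closest to $d$.

\begin{theorem}\label{three}
Let $n=3$.

(i) The numbers $r\wedge k$, $g\wedge k$, $h\wedge k$, $c_1\wedge k$, $c_3\wedge k$ and $[d]_e$ are complete invariants of $\equiv_k$.

(ii) With $[d]_f$ in place of $[d]_e$, they are complete invariants of $\approx$.

(iii) The cardinality of $\Styl_k(A)$ is
$$
\sum_{g,h=0}^k\ \sum_{r=0}^{\min(g,h)}\ \sum_{|d|\leq e}(k+1-g-d^-)(k+1-h-d^-),
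$$
and that of $M_k(A)$ is the same sum with $f$ in place of $e$.
\end{theorem}

For $k=1,2,3$, these cardinalities are $15,90,351$ and $15,95,387$, respectively.

\begin{proof}
(i) By (\ref{c2s}), the six numbers carry the same information as the truncations at $k$ of $r,s,g,h,c_1,c_2,c_3$. These determine each $\lambda_1(w_I)\wedge k$. Indeed, $\lambda_1(w_I)\geq k$ if $\lambda_2(w_I)\geq k$ or if $c_a\geq k$ for some $a\in I$; otherwise $\lambda_1(w_I)$ is obtained by subtraction from the length of $w_I$. We conclude by Theorem \ref{invariants}.

(ii) We first show that the six numbers are invariant. By (i), it is enough to compare the values of $[d]_f$ for $w=ua^kv$ and $w'=ua^{k+1}v$, when $f>0$. In this case $r,g,h$ are $<k$, so that they are the same for $w$ and $w'$. Using $\theta$, we may assume that $a=1$ or $a=2$.

Let $a=1$. Then $d^+$ is the same for $w$ and $w'$, by (\ref{c2s}). We have $s=|w|-\lambda_1(w)-r$. If $\lambda_1(w')=\lambda_1(w)+1$, then $s$ and $d$ do not change. Otherwise $s$ increases by $1$, and a longest weakly increasing subsequence of $w$ avoids the factor $1^k$. Then
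$$
\lambda_1(w)\leq(c_1-k)+\lambda_1(w_{[2,3]})=|w|-k-h.
$$
Thus $s\geq k+h-r$ and $d^-\geq k-g\geq f$ for $w$, and $[d]_f=-f$ for both words.

Let $a=2$. If $|u|_3>r$ and $|v|_1>r$, then $w$ has $r+1$ disjoint subsequences $321$, which contradicts Greene's theorem. Using $\theta$, we may therefore assume that $|v|_1\leq r$. Among $g$ disjoint subsequences $21$, at most $r$ then have their $2$ outside $u$. So $g\leq c_2-k+r$, and $d^+\geq k-h\geq f$ by (\ref{c2s}). The same argument applies to $w'$, so that $[d]_f=f$ for both words.

We now show that the invariants are complete. Let $w$ be a shortest word in its class, so that no word in its plactic class has a factor $a^{k+1}$. By Lemma \ref{gather}, $c_1\leq k$ and $c_3\leq k$. Hence $r,g,h\leq k$ and $d^-\leq f$. If $d\geq 0$, one checks by insertion that
$$
w\plax 1^{c_1-g}\,3^r\,2^{g+d}\,3^{h-r}\,1^g\,2^{h-r}\,3^{c_3-h}.
$$
So $g+d\leq k$, and $h+d\leq k$ by applying $\theta$. Thus $|d|\leq f$. The invariants of $w$ are therefore $r,g,h,c_1,c_3,d$ themselves, and they determine $P(w)$.

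(iii) Fix the values $r,g,h\leq k$ of the first three invariants, and the value $d$ of the last one. Then $c_1\wedge k$ and $c_3\wedge k$ take independently all the values in $[g+d^-,k]$ and $[h+d^-,k]$.
\end{proof}

\section{How many columns are needed}

Recall that $K(n,k)$ is the least $K$ such that $u\equiv_Kv$ implies $u\approx v$.

\begin{theorem}\label{bounds}
One has $K(2,k)=k$ and $K(n,1)=1$. For $n\geq 3$,
$$
(n-1)(k-1)+1\leq K(n,k)\leq(n-1)k-1.
$$
In particular $K(3,k)=2k-1$.
\end{theorem}

For the lower bound, let $n\geq 3$, $m=k-1$ and $L=(n-1)m$. Denote by $\mathcal S$ the set of words $w$ such that:

(a) $\lambda_3(w)=0$;

(b) $\lambda_2(w_{[a,a+1]})=m$ for $1\leq a<n$;

(c) $|w|_a=2m$ for $1<a<n$.

\begin{lemma}\label{S}
The set $\mathcal S$ is a union of classes of $\approx$. On each of these classes, the inequality $\lambda_2(w)>L$ holds for all the words or for none.
\end{lemma}

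\begin{proof}
Let $w\in\mathcal S$ and $1<a<n$. Call an occurrence of $a$ {\it early} if some $a-1$ lies to its right, and {\it late} if some $a+1$ lies to its left. By (a), no occurrence is both early and late. By (b), there are at least $m$ of each kind. By (c), there are exactly $m$ of each kind, and no other occurrence. In a factor $a^j$, all the occurrences are of the same kind. Hence $w$ has no factor $a^k$.

So the only power relations which apply to $w$ are those of the letters $1$ and $n$. These relations and the plactic ones preserve (c). They also preserve (a) and (b), by Theorem \ref{invariants}, since $m<k$. This proves the first assertion.

The set $\mathcal S$ is stable under $\theta$. For the second assertion, it is therefore enough to compare two words $w=s1^kt$ and $w'=s1^{k+1}t$ of $\mathcal S$. If $w$ has $L+1$ disjoint pairs, then so has $w'$. Suppose conversely that $w'$ has $L+1$ disjoint pairs.

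Call a set of positions of $w'$ {\it matchable} if it is the set of right ends of a family of disjoint pairs. By (a), no position is both the left end of a pair and the right end of another. So families of disjoint pairs are the matchings of a bipartite graph. By the augmentation property of transversal matroids \cite{EF}, each matchable set of size at most $L+1$ is contained in one of size $L+1$.

By (a), the right end of a pair is either a $1$ or a late occurrence. The set of all $(n-2)m$ late occurrences is matchable. Indeed, for $1<a<n$, condition (b) gives $m$ disjoint pairs $(a+1)\,a$, whose right ends are late and whose left ends are not. Extend this set to a matchable set of size $L+1=(n-2)m+k$. The new set contains exactly $k$ letters $1$. Thus the corresponding pairs avoid one letter of the factor $1^{k+1}$, and $w$ has $L+1$ disjoint pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
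We always have $K(n,k)\geq k$, since $a^{k-1}$ and $a^k$ are equivalent modulo $\equiv_{k-1}$ but not modulo $\equiv_k$. Hence $K(2,k)=k$ by Theorem \ref{main}, and $K(n,1)=1$ by Remark \ref{one}.

We prove the upper bound. Let $n=3$, and apply Theorem \ref{three} (i) with $2k-1$ in place of $k$. The class of a word modulo $\equiv_{2k-1}$ determines $r,g,h,c_1,c_3$, truncated at $k$. If $g,h<k$, it also determines $[d]_{e'}$, where
$$
e'=2k-1-g-h+r\geq k-\max(g,h)=f.
$$
Otherwise $f=0$. In both cases it determines $[d]_f$, so that $K(3,k)\leq 2k-1$ by Theorem \ref{three} (ii). For $n\geq 4$, Lemma \ref{step} gives $K(n,k)\leq K(n-1,k)+k$, and the bound follows by induction.

For the lower bound, consider the words
\begin{align*}
u&=\big(2^m3^m\cdots(n-1)^m\,n^{m+1}\big)\,\big(1^{m+1}2^m\cdots(n-1)^m\big),\\
v&=\big(2^m3^m\cdots(n-1)^m\,n^{m}\big)\,\big(1^{m+1}2^m\cdots(n-1)^m\,n\big).
\end{align*}
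They are the row-words of tableaux of shapes $(L+1,L+1)$ and $(L+2,L)$, and they belong to $\mathcal S$. By Lemma \ref{S}, $u\not\approx v$.

However $u\equiv_Lv$, by Theorem \ref{invariants}. Indeed, the two shapes above have the same truncation at $L$. If $n\notin I$, then $u_I=v_I$. If $I=[b,n]$ with $b\geq 2$, then $u_I$ and $v_I$ have the same length, and their tableaux have at most two rows. In both words, the right end of a pair is one of the $(n-b)m$ letters $<n$ of the second factor, and all these letters are matched by disjoint pairs $(a+1)\,a$. So $\lambda_2(u_I)=\lambda_2(v_I)=(n-b)m$, and the shapes are equal. Thus $K(n,k)>L$.
\end{proof}

\begin{corollary}
The monoid $\Styl_k(A)$ is presented by the plactic relations and $a^{k+1}=a^k$, $a\in A$, if and only if $k=1$ or $n=2$. In the other cases, it has no presentation consisting of the plactic relations and of relations $a^i=a^j$.
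\end{corollary}

\begin{proof}
The first assertion says that $K(n,k)=k$ exactly in these cases, which follows from the theorem. By Corollary \ref{J} (i), each relation $a^i=a^j$ valid in $\Styl_k(A)$ is a consequence of $a^{k+1}=a^k$. This gives the second assertion.
\end{proof}

\section{Finite quotients and regular languages}

Recall that a finite monoid is {\it aperiodic} if each element $x$ satisfies $x^{k+1}=x^k$ for some $k$.

\begin{theorem}\label{quotients}
Let $M$ be a finite quotient of $\Plax(A)$.

(i) For some $K$ and $p$, the monoid $M$ is a quotient of the image of $A^*$ under the homomorphism
$$
A^*\to\Styl_K(A)\times(\Z/p\Z)^n
$$
which sends $w$ to its class modulo $\equiv_K$ and to $(|w|_1,\ldots,|w|_n)$.

(ii) The following conditions are equivalent: $M$ is aperiodic; $M$ is $J$-trivial; $M$ is a quotient of some $\Styl_K(A)$.
\end{theorem}

\begin{proof}
Since $M$ is finite, there are $k,p\geq1$ such that $a^{k+p}=a^k$ holds in $M$ for each letter $a$. Then (i) is Theorem \ref{main}, with $K=(n-1)k$. If $M$ is aperiodic, we may take $p=1$, so that $M$ is a quotient of $\Styl_K(A)$. The latter is $J$-trivial by Corollary \ref{J}. Finally, a quotient of a finite $J$-trivial monoid is $J$-trivial, and a finite $J$-trivial monoid is aperiodic \cite{P}.
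\end{proof}

\begin{theorem}\label{languages}
Let $X\subseteq A^*$ be a union of plactic classes.

(i) The language $X$ is regular if and only if it is a finite Boolean combination of languages of the two forms
$$
\{w\mid\lambda_i(w_I)\geq j\},\qquad\{w\mid |w|_a\equiv r \pmod p\},
$$
where $I$ is an interval of $A$, $a$ is a letter, and $i,j,p\geq 1$.

(ii) The following conditions are equivalent: $X$ is star-free; $X$ is piecewise testable; $X$ is a finite Boolean combination of languages of the first form.
\end{theorem}

\begin{proof}
A language of the first form is recognized by $\Styl_j(A)$, by Theorem \ref{invariants}. A language of the second form is recognized by $\Z/p\Z$. Conversely, if $X$ is regular, its syntactic monoid is a finite quotient of $\Plax(A)$. By Theorem \ref{quotients} (i), membership in $X$ then depends only on the class modulo some $\equiv_K$ and on the numbers $|w|_a$ modulo some $p$. By Theorem \ref{invariants}, each class of $\equiv_K$ is a finite Boolean combination of languages of the first form. This proves (i).

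By the theorems of Sch\"utzenberger and of Simon (see \cite{P}), a regular language is star-free if and only if its syntactic monoid is aperiodic, and it is piecewise testable if and only if this monoid is $J$-trivial. So (ii) follows in the same way from Theorem \ref{quotients} (ii).
\end{proof}

\end{document}
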